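\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\Sph{{\mathbb{S}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Sharp $k$-plane bounds for the extension operator]{Sharp $k$-plane bounds for the Fourier extension operator on $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all exponents $p,q$ for which the X-ray transform of $|\widehat{gd\sigma}|^2$, measured in $L^q$ in the direction and in $L^\infty$ in the translation, is controlled by $\|g\|_{L^p(\Sph^{n-1})}^2$. This problem was introduced by Bennett and Nakamura, who solved it for $n=3$. Our characterisation includes every endpoint. It extends to the $k$-plane transform for $1\leq k\leq n-2$, and to all closed convex hypersurfaces of positive curvature.
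\end{abstract}
\maketitle

\section{Introduction}
Let $\sigma$ be surface measure on the unit sphere $\Sph^{n-1}$, where $n\geq 3$. The \emph{Fourier extension operator} sends $g\in L^1(\Sph^{n-1})$ to the function
$$
\widehat{gd\sigma}(x)=\int e^{ix\cdot\xi}g(\xi)d\sigma(\xi),\qquad x\in\R^n.
$$
Restriction theory traditionally measures this function by its Lebesgue norms on $\R^n$. Different information is carried by the integrals of $|\widehat{gd\sigma}|^2$ over affine subspaces, which are accessible through Plancherel's theorem. This tomographic approach goes back to Planchon and Vega \cite{PV}, and is developed in \cite{BV}, \cite{BN} and \cite{BNS}. Integrals over lines are recorded by the \emph{X-ray transform}
$$
Xf(\omega,y)=\int_\R f(y+t\omega)dt,\qquad \omega\in\Sph^{n-1},\;\; y\in\omega^\perp.
$$
Bennett and Nakamura \cite{BN} proposed the study of the inequality\footnote{The notation $A\lesssim B$ means that $A\leq CB$, where $C$ depends only on the dimension, the exponents and the underlying hypersurface, and $A\sim B$ means that $A\lesssim B\lesssim A$.}
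\begin{equation}\label{xray}
\big\|X(|\widehat{gd\sigma}|^2)\big\|_{L^q_\omega L^\infty_y}\lesssim\|g\|_{L^p(\Sph^{n-1})}^2.
\end{equation}
They proved that for $n=3$ it holds precisely when
$$
\frac1p\leq\min\Big\{\frac34,\;\frac12+\frac1{2q}\Big\}\qquad\text{and}\qquad\Big(\frac1p,\frac1q\Big)\neq\Big(\frac34,\frac12\Big),
$$
by way of an endpoint case of the power-weighted extension inequalities of Bloom and Sampson \cite{BS}. As far as we know, the range of \eqref{xray} has not been determined in any higher dimension. Our first result determines it in all of them.

\begin{theorem}\label{main}
Let $n\geq 3$ and $1\leq p,q\leq\infty$. Then \eqref{xray} holds if and only if
\begin{equation}\label{range1}
\frac1p\leq\min\Big\{\frac{2n-3}{2(n-1)},\;\;\frac{n-2}{n-1}+\frac1{2q},\;\;\frac12+\frac{n-1}{2q}\Big\}
\end{equation}
and $(\frac1p,\frac1q)\neq(\frac{2n-3}{2(n-1)},\frac1{n-1})$.
\end{theorem}

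The third constraint in \eqref{range1} is redundant when $n=3$. For $n\geq4$ it creates a second corner, at
$$
p=\frac{2(n-2)}{2n-5},\qquad q=\frac{(n-1)(n-2)}{n-3}.
$$
The inequality holds at this corner, although it fails at the corner with $q=n-1$.

The two extreme values of $q$ are classical: $q=1$ amounts to the Hardy--Littlewood--Sobolev inequality on the sphere, and $q=\infty$ to the Cauchy--Schwarz inequality. Interpolating between them does not give the optimal $p$ for any other $q$.

Nor does Theorem \ref{main} follow by composing sharp Lebesgue bounds for the extension operator (see \cite{Chung} for recent developments) with Kakeya-type bounds for $X$. Suppose that one estimates $|\widehat{gd\sigma}|^2$ in $L^a(\R^n)$, and then applies an $L^a\to L^q_\omega L^\infty_y$ bound for $X$ on functions that are essentially constant at unit scale. The standard examples force $\frac2{p'}\geq\frac{n+1}{(n-1)a}$ in the first step, and $a\leq n$ and $q\leq(n-1)a'$ in the second. These conditions are compatible with equality in \eqref{range1} only when $q=n$.

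Theorem \ref{main} can also be read as a weighted $L^2$ inequality for homogeneous weights with rough angular part.

\begin{corollary}\label{weighted}
The inequality
$$
\int_{\R^n}|\widehat{gd\sigma}(x)|^2\,\frac{w(x/|x|)}{|x|^{n-1}}\,dx\lesssim\|w\|_{L^{q'}(\Sph^{n-1})}\|g\|_{L^p(\Sph^{n-1})}^2
$$
holds for all $g$ and all $w\geq0$ if and only if $p$ and $q$ are as in Theorem \ref{main}.
\end{corollary}

Bennett and Nakamura also studied integrals over hyperplanes, for which no bound of the form \eqref{xray} is possible without a spatial truncation, and they raised the prospect of results for planes of intermediate dimension. We treat all of these planes together, and we do not need the symmetry of the sphere.

From now on $S$ denotes the boundary of a convex body in $\R^n$, assumed to be of class $C^2$ with everywhere positive Gaussian curvature, and $\sigma$ denotes its surface measure. Let $G_{k,n}$ be the Grassmannian of $k$-dimensional subspaces of $\R^n$, with its invariant probability measure. The \emph{$k$-plane transform} is
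$$
T_{k,n}f(\theta,y)=\int_\theta f(x+y)dx,\qquad\theta\in G_{k,n},\;\;y\in\theta^\perp.
$$
We write $\ell=n-k$ throughout, and set
\begin{equation}\label{defb}
b(q)=\min\Big\{\frac{\ell-1}{n-1},\;\;\frac{1}{n-1}\Big(\ell-2+\frac\ell q\Big),\;\;\frac\ell q\Big\}.
\end{equation}
Theorem \ref{main} is the case $k=1$, $S=\Sph^{n-1}$ of our principal result.

\begin{theorem}\label{maink}
Let $1\leq k\leq n-2$ and $1\leq p,q\leq\infty$. Then
\begin{equation}\label{kplane}
\big\|T_{k,n}(|\widehat{gd\sigma}|^2)\big\|_{L^q_\theta L^\infty_y}\lesssim\|g\|_{L^p(S)}^2
\end{equation}
holds if and only if
\begin{equation}\label{rangek}
\frac2p\leq1+b(q),\qquad\text{with strict inequality when }q=n-k.
\end{equation}
\end{theorem}

For $k\geq2$ there is a weak-type substitute at the excluded point.

\begin{theorem}\label{weak}
Let $2\leq k\leq n-2$ and $\frac2p=2-\frac{k}{n-1}$. Then
$$
\big\|T_{k,n}(|\widehat{gd\sigma}|^2)\big\|_{L^{n-k,\infty}_\theta L^\infty_y}\lesssim\|g\|_{L^{p,2}(S)}^2\lesssim\|g\|_{L^p(S)}^2.
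$$
\end{theorem}

We do not decide whether this weak-type bound persists for $k=1$.

The proofs begin with Plancherel's theorem and a change of variables along chords of $S$. On the sphere, and for $g\geq0$, these give the identity
\begin{equation}\label{sphereid}
\begin{aligned}
\sup_yT_{k,n}&(|\widehat{gd\sigma}|^2)(\theta,y)\\
&=(2\pi)^k\int_{\Sph^{n-1}}g(\xi)\int_{\Sph^{n-1}\cap\theta^\perp}g(R_v\xi)\,|\xi-R_v\xi|^{\ell-2}\,dv\,d\sigma(\xi),
\end{aligned}
\end{equation}
where $R_v$ is reflection in $v^\perp$. The Plancherel step is that of \cite{BN} when $k=1$, and related identities for $k$-planes, also involving reflections, are due to Beltran and Vega \cite{BV}. For fixed $\xi$ the inner integral in \eqref{sphereid} is a weighted Funk transform, which we estimate using the affine-invariant inequality of Busemann--Straus and Grinberg in dimensions $n$ and $n-1$. This places one copy of $g$ in $L^1$, and the symmetry between the two copies then allows us to balance the exponents. When $k=1$ the left side of \eqref{sphereid} is the square of an $L^2$ norm, in the radius, of spherical means on $\Sph^{n-1}$. Mixed-norm estimates for the corresponding Euclidean means may be found in \cite{BORSS}.

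\subsubsection*{Organisation of the paper.} Section \ref{sec:main} proves Theorem \ref{maink} and Corollary \ref{weighted}, subject to a linear estimate, Proposition \ref{linear}. That estimate is established in Section \ref{sec:linear}, and Theorem \ref{weak} is deduced in Section \ref{sec:weak}.

\section{The proof of Theorem \ref{maink}}\label{sec:main}
Note that $2\leq\ell\leq n-1$. We put
$$
q_*=\frac{\ell(n-2)}{\ell-2},
$$
with $q_*=\infty$ when $\ell=2$. Then $q_*>n$, since $\ell(n-2)-n(\ell-2)=2k$. The minimum in \eqref{defb} is given by its first term for $q\leq\ell$, by its second for $\ell\leq q\leq q_*$, and by its third for $q\geq q_*$.

For a subspace $V$ we write $\pi_V$ for the orthogonal projection onto $V$, and $\Sph_V$ for the unit sphere of $V$, with surface measure $dv$. The outer unit normal to $S$ is denoted by $\nu$. All functions and sets are taken to be Borel.

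\subsection{The chord parametrisation}
Since $S$ is compact, convex and positively curved,
\begin{equation}\label{curv}
\nu(\xi)\cdot(\xi-\eta)\sim|\xi-\eta|^2\qquad\text{for all }\xi,\eta\in S.
\end{equation}
If $\xi\in S$ and $v$ is a unit vector with $v\cdot\nu(\xi)\neq0$, then the line $\xi+\R v$ meets $S$ in exactly one further point, which we call $R_v\xi$. Applying \eqref{curv} at both ends of this chord gives
\begin{equation}\label{chord}
|v\cdot\nu(\xi)|\sim|\xi-R_v\xi|\sim|v\cdot\nu(R_v\xi)|.
\end{equation}

Let $V$ be a subspace of dimension $j\geq2$ with $\pi_V\nu(\xi)\neq0$. Then $\Gamma=S\cap(\xi+V)$ is a closed convex hypersurface in $\xi+V$, with unit normal $\nu_\Gamma=\pi_V\nu/|\pi_V\nu|$. The map $v\mapsto\eta=R_v\xi$ is two-to-one from $\Sph_V\setminus\nu(\xi)^\perp$ onto $\Gamma\setminus\{\xi\}$. In these polar coordinates the area element of $\Gamma$ is $|\xi-\eta|^{j-1}|v\cdot\nu_\Gamma(\eta)|^{-1}dv$. Hence, for $h\geq0$,
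\begin{equation}\label{slice}
\begin{aligned}
\int_{\Gamma}\frac{h}{|\pi_V\nu|}\,d\mathcal{H}^{j-1}&=\frac12\int_{\Sph_V}h(R_v\xi)\frac{|\xi-R_v\xi|^{j-1}}{|v\cdot\nu(R_v\xi)|}\,dv\\
&\sim\int_{\Sph_V}h(R_v\xi)\,|v\cdot\nu(\xi)|^{j-2}\,dv,
\end{aligned}
\end{equation}
by \eqref{chord}. The choice $V=\R^n$ gives
\begin{equation}\label{whole}
\int_Sh\,d\sigma\sim\int_{\Sph^{n-1}}h(R_v\xi)\,|v\cdot\nu(\xi)|^{n-2}\,dv,
\end{equation}
uniformly in $\xi\in S$.

Now let $\theta\in G_{k,n}$ and $V=\theta^\perp\in G_{\ell,n}$. This correspondence preserves the invariant measures. The map $\pi_\theta:S\to\theta$ has Jacobian $(1-|\pi_\theta\nu|^2)^{1/2}=|\pi_V\nu|$, which is nonzero $\sigma$-almost everywhere because the Gauss map is a diffeomorphism. By the coarea formula, the image of $gd\sigma$ under $\pi_\theta$ has the integrable density
$$
A_\theta g(t)=\int_{S\cap(t+V)}\frac{g}{|\pi_V\nu|}\,d\mathcal{H}^{\ell-1},\qquad t\in\theta.
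$$
For $g_1,g_2\geq0$ we define the symmetric bilinear expression
$$
B(g_1,g_2)(V)=\int_\theta A_\theta g_1(t)A_\theta g_2(t)\,dt=\int_Sg_1(\xi)\,A_\theta g_2(\pi_\theta\xi)\,d\sigma(\xi).
$$

\begin{lemma}\label{planch}
For all $g\in L^1(S)$ and $\theta\in G_{k,n}$,
$$
\big\|T_{k,n}(|\widehat{gd\sigma}|^2)(\theta,\cdot)\big\|_{L^\infty(\theta^\perp)}\leq(2\pi)^kB(|g|,|g|)(\theta^\perp).
$$
The left side is a genuine supremum. If $g\geq0$ then equality holds, and the supremum is attained at $y=0$.
\end{lemma}

\begin{proof}
Let $g_y(\xi)=e^{iy\cdot\xi}g(\xi)$. The function $x\mapsto\widehat{gd\sigma}(x+y)$ on $\theta$ is the Fourier transform of $A_\theta g_y$. By Plancherel's theorem,
$$
T_{k,n}(|\widehat{gd\sigma}|^2)(\theta,y)=(2\pi)^k\int_\theta|A_\theta g_y|^2,
$$
where both sides may be infinite. We have $|A_\theta g_y|\leq A_\theta|g|$, with equality if $g\geq0$ and $y=0$. Finally, the left side is lower semicontinuous in $y$ by Fatou's lemma, so its essential supremum equals its supremum.
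\end{proof}

On the sphere $|\xi-R_v\xi|=2|v\cdot\nu(R_v\xi)|$, so Lemma \ref{planch} and the first line of \eqref{slice} give \eqref{sphereid}. In general \eqref{slice} shows that
\begin{equation}\label{BM}
B(g_1,g_2)(V)\sim\int_Sg_1(\xi)\,M_\xi g_2(V)\,d\sigma(\xi),
\end{equation}
where
$$
M_\xi h(V)=\int_{\Sph_V}h(R_v\xi)\,|v\cdot\nu(\xi)|^{\ell-2}\,dv,\qquad V\in G_{\ell,n}.
$$

\subsection{Sufficiency}\label{sub:suff}
We use the following bounds for $M_\xi$, which are proved in Section \ref{sec:linear}.

\begin{proposition}\label{linear}
The following hold uniformly in $\xi\in S$.
\begin{enumerate}
\item[(i)] If $q_*\leq q\leq\infty$, then $\|M_\xi h\|_{L^q(G_{\ell,n})}\lesssim\|h\|_{L^{q/\ell}(S)}$ for all $h\geq0$.
\item[(ii)] If $1\leq q<q_*$ and $q\neq\ell$, then $\|M_\xi\chi_E\|_{L^q(G_{\ell,n})}\lesssim\sigma(E)^{b(q)}$ for all $E\subseteq S$.
\end{enumerate}
\end{proposition}

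The spaces $S$ and $G_{k,n}$ have finite measure, so \eqref{kplane} is preserved on increasing $p$ or decreasing $q$. Since $b$ is continuous, it is enough to consider
$$
q\neq\ell,\qquad\frac2p=1+b(q).
$$
As $0\leq b(q)<1$, we have $1<p\leq2$. By Lemma \ref{planch} our task is to show that $\|B(g,g)\|_q\lesssim\|g\|_p^2$ for $g\geq0$. By \eqref{BM} and Minkowski's inequality,
\begin{equation}\label{mink}
\|B(g_1,g_2)\|_q\lesssim\|g_1\|_1\sup_{\xi\in S}\|M_\xi g_2\|_q.
\end{equation}

Suppose first that $q\geq q_*$, so that $\frac{2-p}{p}=\frac\ell q$. The Cauchy--Schwarz inequality gives $(A_\theta g)^2\leq A_\theta(g^p)A_\theta(g^{2-p})$, where $g^0=1$. By \eqref{mink} and Proposition \ref{linear}(i),
$$
\|B(g,g)\|_q\leq\|B(g^p,g^{2-p})\|_q\lesssim\|g^p\|_1\|g^{2-p}\|_{q/\ell}=\|g\|_p^2.
$$

Suppose next that $q<q_*$. Then \eqref{mink} and Proposition \ref{linear}(ii) give
\begin{equation}\label{sets}
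\|B(\chi_E,\chi_F)\|_q\lesssim\sigma(E)\,\sigma(F)^{\frac2p-1}.
\end{equation}
We pass from sets to functions by a dyadic summation of the kind used in \cite{KT}. Let $g^*$ be the decreasing rearrangement of $g$, and for $j\in\mathbb{Z}$ put
$$
c_j=g^*(2^j),\qquad E_j=\{c_{j+1}<g\leq c_j\},\qquad u_j=2^{j/p}c_j.
$$
Then $\sigma(E_j)\leq2^{j+1}$ and $g\leq\sum_jc_j\chi_{E_j}$ almost everywhere. Moreover $\|u\|_{\ell^p}\sim\|g\|_p$ and $\|u\|_{\ell^2}\sim\|g\|_{L^{p,2}}$. For $i\leq j$, the estimate \eqref{sets} yields
$$
c_ic_j\|B(\chi_{E_i},\chi_{E_j})\|_q\lesssim c_ic_j2^{i+j(\frac2p-1)}=2^{-(j-i)/p'}u_iu_j.
$$
The terms with $i>j$ are handled by the symmetry of $B$. Since $1<p\leq2$, we conclude that
\begin{equation}\label{schur}
\|B(g,g)\|_q\lesssim\sum_{i,j}2^{-|i-j|/p'}u_iu_j\lesssim\sum_ju_j^2\sim\|g\|_{L^{p,2}}^2\lesssim\|g\|_p^2.
\end{equation}

\subsection{Necessity}
If $E\subseteq S$ is compact, then $A_\theta\chi_E$ has integral $\sigma(E)$ and vanishes off $\pi_\theta E$. By the Cauchy--Schwarz inequality,
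\begin{equation}\label{lower}
B(\chi_E,\chi_E)(\theta^\perp)\geq\frac{\sigma(E)^2}{|\pi_\theta E|}.
\end{equation}
We combine this with the case of equality in Lemma \ref{planch}, for two families of sets depending on a small parameter $\delta>0$.

First fix $\xi_0\in S$, write $e=\nu(\xi_0)$, and let $E=\{\xi\in S:|\xi-\xi_0|\leq\delta\}$, so that $\sigma(E)\sim\delta^{n-1}$. Let $L$ be the linear map that fixes $e^\perp$ pointwise and sends $e$ to $\delta e$. By \eqref{curv}, $E-\xi_0$ lies in the image under $L$ of a ball of radius $O(\delta)$. Therefore, with $V=\theta^\perp$,
$$
|\pi_\theta E|\lesssim\delta^k\det(\pi_\theta L^2|_\theta)^{1/2}=\delta^k\big(1-(1-\delta^2)|\pi_\theta e|^2\big)^{1/2}\leq\delta^k(\delta+|\pi_Ve|).
$$
Thus \eqref{kplane} implies that
\begin{equation}\label{test}
\delta^{\frac{2(n-1)}{p'}-k}\,\big\|(\delta+|\pi_Ve|)^{-1}\big\|_{L^q(dV)}\lesssim1.
\end{equation}
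By rotation invariance, $|\pi_Ve|$ is distributed like the length of the first $\ell$ coordinates of a random unit vector. In particular
\begin{equation}\label{Gr}
G_r:=\{V\in G_{\ell,n}:r/2<|\pi_Ve|\leq r\}\quad\text{has measure}\sim r^\ell
\end{equation}
for $0<r\leq1$. The norm in \eqref{test} is therefore $\gtrsim\max\{1,\delta^{\ell/q-1}\}$, and it is $\gtrsim(\log(1/\delta))^{1/\ell}$ when $q=\ell$. Letting $\delta\to0$ gives
$$
\frac{2(n-1)}{p'}\geq\max\Big\{k,\;k+1-\frac\ell q\Big\},
$$
with strict inequality when $q=\ell$. These are the constraints in \eqref{rangek} that come from the first two terms of \eqref{defb}.

For the remaining constraint we translate $S$ so that it surrounds the origin, which does not alter $|\widehat{gd\sigma}|$. Fix $\theta_0\in G_{k,n}$ and let $E=\{\xi\in S:|\pi_{\theta_0}\xi|\leq\delta\}$. Radial projection from $S$ to $\Sph^{n-1}$ is bi-Lipschitz, so $\sigma(E)\sim\delta^k$. If $\|\pi_\theta-\pi_{\theta_0}\|\leq\delta$, then $\pi_\theta E$ lies in a ball of radius $O(\delta)$, and the right side of \eqref{lower} is $\gtrsim\delta^k$. Such $\theta$ form a set of measure $\sim\delta^{k\ell}$. Hence \eqref{kplane} implies that $\delta^{k+k\ell/q}\lesssim\delta^{2k/p}$, and so $\frac2p\leq1+\frac\ell q$. This completes the proof of Theorem \ref{maink}, subject to Proposition \ref{linear}.

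\begin{proof}[Proof of Corollary \ref{weighted}]
In polar coordinates the integral in question is
$$
\int_{\Sph^{n-1}}w(\omega)\int_0^\infty|\widehat{gd\sigma}(t\omega)|^2dt\,d\sigma(\omega),
$$
so the inequality follows from \eqref{xray} and H\"older's inequality. Conversely, if $g\geq0$ then $|\widehat{gd\sigma}|$ is even, and by Lemma \ref{planch} the inner integral equals $\frac12\sup_yX(|\widehat{gd\sigma}|^2)(\omega,y)$. By duality the weighted inequality implies \eqref{xray} for $g\geq0$, and hence for all $g$ by Lemma \ref{planch}.
\end{proof}

\section{The proof of Proposition \ref{linear}}\label{sec:linear}
We rely on one classical result. If $1\leq j\leq N-1$ and $K\subseteq\R^N$ is a bounded Borel set, then
\begin{equation}\label{BSG}
\int_{G_{j,N}}|K\cap W|^N\,dW\leq C_N|K|^j,
\end{equation}
where $|K\cap W|$ is $j$-dimensional volume. This is due to Busemann and Straus \cite{BuS} and Grinberg \cite{Grinberg}; see \cite{Gardner} for general bounded Borel sets, and Christ \cite{Christ} for the functional form that we derive next.

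For $\phi\geq0$ on $\Sph^{n-1}$ define the Funk transform
$$
\mathcal{F}\phi(V)=\int_{\Sph_V}\phi(v)\,dv,\qquad V\in G_{\ell,n}.
$$
If $\phi$ is bounded, we may apply \eqref{BSG} to $K=\{tv:v\in\Sph^{n-1},\;0\leq t\leq\phi(v)^{1/\ell}\}$ and obtain $\|\mathcal{F}\phi\|_n\lesssim\|\phi\|_{n/\ell}$. Monotone convergence removes the boundedness assumption. For $n\leq q<\infty$, H\"older's inequality gives $\mathcal{F}\phi\lesssim(\mathcal{F}(\phi^{q/n}))^{n/q}$, and therefore
\begin{equation}\label{funk}
\|\mathcal{F}\phi\|_{L^q(G_{\ell,n})}\lesssim\|\phi\|_{L^{q/\ell}(\Sph^{n-1})},\qquad n\leq q<\infty.
\end{equation}

For the rest of this section we fix $\xi\in S$ and write $e=\nu(\xi)$.

Part (i) of the proposition is immediate for $q=\infty$, because $\ell\geq2$. If $q_*\leq q<\infty$ and $s=q/\ell$, then $(\ell-2)s\geq n-2$. By \eqref{funk} and \eqref{whole},
$$
\|M_\xi h\|_q^s\lesssim\int_{\Sph^{n-1}}h(R_v\xi)^s|v\cdot e|^{(\ell-2)s}dv\leq\int_{\Sph^{n-1}}h(R_v\xi)^s|v\cdot e|^{n-2}dv\sim\|h\|_s^s,
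$$
as required.

Part (ii) calls for finer information about $\mathcal{F}$ near the equator $e^\perp$. Let $\lambda$ and $r$ range over $\{1,\frac12,\frac14,\dots\}$, let $G_r$ be as in \eqref{Gr}, and put
$$
\Sigma_\lambda=\{v\in\Sph^{n-1}:\lambda/2<|v\cdot e|\leq\lambda\}.
$$
If $V\in G_r$, then $\Sph_V$ can meet $\Sigma_\lambda$ only when $\lambda\leq r$.

\begin{lemma}\label{band}
Let $\lambda\leq r$, and let $\Omega=-\Omega\subseteq\Sigma_\lambda$ have surface measure at most $a\lambda$, where $a>0$. Then
\begin{equation}\label{bandest}
\|\mathcal{F}\chi_\Omega\|_{L^q(G_r)}\lesssim\lambda^{\ell/q}\,a^\alpha\Big(\frac\lambda r\Big)^\beta
\end{equation}
whenever $(\frac1q,\alpha,\beta)$ lies in the convex hull of the four points
\begin{align*}
Z_1&=(1,\,1,\,1-\ell),&Z_2&=\Big(\frac1{n-1},\,\frac{\ell-1}{n-1},\,1-\frac\ell{n-1}\Big),\\
Z_3&=\Big(\frac1n,\,\frac\ell n,\,0\Big),&Z_4&=(0,\,0,\,1).
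\end{align*}
\end{lemma}

\begin{proof}
By H\"older's inequality it suffices to treat the four points. The estimate at $Z_3$ is \eqref{funk} with $q=n$. At the other three points $\beta=1-\ell/q$, so the claim reads
\begin{equation}\label{three}
\|\mathcal{F}\chi_\Omega\|_{L^q(G_r)}\lesssim r^{\ell/q}\,\frac\lambda r\,a^\alpha.
\end{equation}

We use central projection, the familiar device that relates Funk transforms to Euclidean plane transforms; see for example \cite{Drury}. Let $H=e^\perp$ and $\langle z\rangle=(1+|z|^2)^{1/2}$, and parametrise the hemisphere $v\cdot e>0$ by $v=(e+z)/\langle z\rangle$ with $z\in H$. Then $v\cdot e=\langle z\rangle^{-1}$, and surface measure is $\langle z\rangle^{-n}dz$. Thus $\Omega$ corresponds to a set
$$
K\subseteq\{z\in H:1/\lambda\leq\langle z\rangle<2/\lambda\}\qquad\text{with}\qquad|K|\lesssim a\lambda^{1-n}.
$$

Every $V\in G_{\ell,n}$ not contained in $H$ can be written uniquely as $V=W\oplus\R(e+c)$, where $W=V\cap H$ has dimension $\ell-1$ and $c$ belongs to the $k$-dimensional space $H\cap W^\perp$. In these coordinates
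\begin{equation}\label{haar}
|\pi_Ve|=\langle c\rangle^{-1}\qquad\text{and}\qquad dV=C\langle c\rangle^{-n}\,dc\,dW,
\end{equation}
where $dW$ is the invariant probability measure on the $(\ell-1)$-dimensional subspaces of $H$. To check the second formula, note that both sides are invariant under the orthogonal group of $H$, whose orbits are the level sets of $|c|$. It is therefore enough to compare the distributions of $|c|$. The variable $t=|\pi_Ve|^2$ has density proportional to $t^{\ell/2-1}(1-t)^{k/2-1}$, and the substitution $t=\langle c\rangle^{-2}$ turns this into a multiple of $|c|^{k-1}\langle c\rangle^{-n}d|c|$, in agreement with \eqref{haar}.

The half of $\Sph_V$ on which $v\cdot e>0$ corresponds to $z\in c+W$. The affine plane $e+c+W$ has distance $\langle c\rangle$ from the origin, so surface measure on $\Sph_V$ is $\langle c\rangle\langle z\rangle^{-\ell}dz$. For $V\in G_r$ we have $1/r\leq\langle c\rangle<2/r$, and hence
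\begin{equation}\label{flat}
\mathcal{F}\chi_\Omega(V)\sim\frac{\lambda^\ell}{r}\,|K\cap(c+W)|.
\end{equation}
Since $K$ lies in a ball of radius $2/\lambda$, the right side is $\lesssim\lambda/r$. This proves \eqref{three} at $Z_4$.

Now let $q<\infty$, and let $D$ be the ball in $H$ with centre $0$ and radius $3/r$. Writing $z_0=c+w$ with $w\in W$ and $|w|\leq1/r$, we see that
$$
\int_{|c|\leq2/r}|K\cap(c+W)|^q\,dc\lesssim r^{\ell-1}\int_D|K\cap(z_0+W)|^q\,dz_0.
$$
Together with \eqref{haar}, \eqref{flat} and $|D|\sim r^{1-n}$, this gives
\begin{equation}\label{avg}
\|\mathcal{F}\chi_\Omega\|_{L^q(G_r)}\lesssim r^{\ell/q}\,\frac{\lambda^\ell}{r}\Big(\frac1{|D|}\int_D\int|K\cap(z_0+W)|^q\,dW\,dz_0\Big)^{1/q}.
\end{equation}

For $q=n-1$ we apply \eqref{BSG} in $H$ to the set $K-z_0$, with $N=n-1$ and $j=\ell-1$. The last factor in \eqref{avg} is then
$$
\lesssim|K|^{\frac{\ell-1}{n-1}}\lesssim a^{\frac{\ell-1}{n-1}}\lambda^{1-\ell},
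$$
which proves \eqref{three} at $Z_2$.

For $q=1$, polar coordinates about $z_0$ give
$$
\int|K\cap(z_0+W)|\,dW=C\int_K|z-z_0|^{-k}dz.
$$
Consider the average of $|z-z_0|^{-k}$ over $z_0\in D$. If $|z|\geq6/r$ it is $\lesssim|z|^{-k}$. Otherwise it is $\lesssim r^k$, because $k<n-1$. In either case it is $\lesssim\langle z\rangle^{-k}$, which is at most $\lambda^k$ on $K$. The last factor in \eqref{avg} is therefore $\lesssim\lambda^k|K|\lesssim a\lambda^{1-\ell}$, and this proves \eqref{three} at $Z_1$.
\end{proof}

We can now prove Proposition \ref{linear}(ii). Given $E\subseteq S$, let
$$
\Omega_\lambda=\{v\in\Sigma_\lambda:R_v\xi\in E\}.
$$
This set is symmetric, since $R_{-v}\xi=R_v\xi$, and
\begin{equation}\label{decomp}
M_\xi\chi_E\leq\sum_\lambda\lambda^{\ell-2}\mathcal{F}\chi_{\Omega_\lambda}
\end{equation}
almost everywhere on $G_{\ell,n}$. The measure of $\Omega_\lambda$ is $\lesssim\lambda$, and by \eqref{whole} it is also $\lesssim\sigma(E)\lambda^{2-n}$. We may assume that $\sigma(E)>0$, and Lemma \ref{band} then applies with $a$ a constant multiple of
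$$
a_\lambda=\min\{1,\;\sigma(E)\lambda^{1-n}\}.
$$
Summing two geometric series, we find that
\begin{equation}\label{geom}
\sum_\lambda\lambda^{(n-1)\gamma}a_\lambda^\alpha\lesssim\sigma(E)^\gamma\qquad\text{whenever }0<\gamma<\alpha.
\end{equation}

Suppose first that $1\leq q<n-1$. The point of the segment $[Z_1,Z_2]$ with first coordinate $1/q$ has $\beta=1-\ell/q$ and $\alpha>\frac{\ell-1}{n-1}$. By \eqref{bandest}, \eqref{decomp} and \eqref{geom},
\begin{equation}\label{onGr}
\|M_\xi\chi_E\|_{L^q(G_r)}\lesssim r^{\frac\ell q-1}\sum_\lambda\lambda^{\ell-1}a_\lambda^\alpha\lesssim r^{\frac\ell q-1}\sigma(E)^{\frac{\ell-1}{n-1}}.
\end{equation}
If $q<\ell$ we may sum this over $r\leq1$, which proves (ii) in that range.

Suppose finally that $\ell<q<q_*$. We claim that the convex hull in Lemma \ref{band} contains a point $(\frac1q,\alpha,\beta)$ with
\begin{equation}\label{room}
\alpha>b(q)=\frac1{n-1}\Big(\ell-2+\frac\ell q\Big)\qquad\text{and}\qquad\beta>0.
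\end{equation}
If $n<q<q_*$, the point $(\frac1q,\frac\ell q,1-\frac nq)$ of the segment $[Z_3,Z_4]$ has both properties. Since $n<q_*$, we may fix one point $Z$ of this kind. Let $Z_0$ be the point of $[Z_1,Z_2]$ with first coordinate $1/\ell$. It has $\alpha\geq\frac{\ell-1}{n-1}=b(\ell)$ and $\beta=0$. The conditions \eqref{room} are affine in $(\frac1q,\alpha,\beta)$, so they hold at every point of $[Z_0,Z]$ other than $Z_0$. This covers $\ell<q\leq n$, and proves the claim.

With such a choice of $\alpha$ and $\beta$, the estimates \eqref{bandest}, \eqref{decomp} and \eqref{geom} give
$$
\|M_\xi\chi_E\|_q\lesssim\sum_\lambda\sum_{r\geq\lambda}\lambda^{\ell-2+\frac\ell q}a_\lambda^\alpha\Big(\frac\lambda r\Big)^\beta\lesssim\sum_\lambda\lambda^{(n-1)b(q)}a_\lambda^\alpha\lesssim\sigma(E)^{b(q)}.
$$
This completes the proof of Proposition \ref{linear}.

\section{The proof of Theorem \ref{weak}}\label{sec:weak}
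Since $k\geq2$, we may fix $q$ with $\ell<q<n-1$. Let $\xi\in S$ and $E\subseteq S$, and put $m=\sigma(E)^{\frac{\ell-1}{n-1}}$. For $\tau>0$, Chebyshev's inequality, \eqref{Gr} and \eqref{onGr} show that the set $\{M_\xi\chi_E>\tau\}$ has measure
$$
\lesssim\sum_r\min\Big\{r^\ell,\;r^{\ell-q}\Big(\frac m\tau\Big)^q\Big\}\lesssim\Big(\frac m\tau\Big)^\ell.
$$
Thus $\|M_\xi\chi_E\|_{L^{\ell,\infty}}\lesssim m$, uniformly in $\xi$. As $\ell\geq2$, the space $L^{\ell,\infty}$ has an equivalent norm for which Minkowski's inequality holds. We also have $\frac2p-1=\frac{\ell-1}{n-1}$. Hence \eqref{mink} and \eqref{sets} hold with $L^{\ell,\infty}$ in place of $L^q$, and the summation \eqref{schur} gives
$$
\|B(g,g)\|_{L^{\ell,\infty}}\lesssim\|g\|_{L^{p,2}}^2\lesssim\|g\|_p^2
$$
for $g\geq0$. The theorem now follows from Lemma \ref{planch}.

\end{document}
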